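\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cP}{\mathcal P}

\title[The optimal degree of admissibility]{Grothendieck topologies and the optimal degree of admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Brenner, a closure operation for submodules comes from a Grothendieck topology if its forcing algebras are pure with respect to the operation. We show that it is enough to test purity in degree two over a ring containing $\mathbb Q$, and in degree $p$ if $p$ is the largest prime which is not invertible. We determine for every noetherian ring the least degree which is enough. For a local ring of residue characteristic $p\geq 0$ it is $1$ in embedding dimension at most one, $2$ if the ring is nodal, and $\max(2,p)$ otherwise. As a by-product we find, in every odd characteristic, a Dietz closure which satisfies the Algebra Axiom and is not contained in tight closure.
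\end{abstract}

\maketitle

\section*{Introduction}

An unsolvable system of linear equations $DT=s$ over a commutative ring $R$ may become solvable after a change of rings. Many closure operations record when this happens for a distinguished class of rings. Fields give the radical, valuation rings give the integral closure, and finite extensions give the plus closure. Over a complete local domain of positive characteristic, Hochster's solid algebras give the tight closure (\cite{HH}, \cite{Ho}; see \cite{E} for a survey).

Brenner \cite{Br} explained this pattern by \emph{Grothendieck topologies}. A topology on $\Spec R$ induces a closure operation $c$, in which $s\in(\im D)^c$ means that $DT=s$ is locally solvable. His main theorem \cite[Theorem 2.6.1]{Br} is a converse. It constructs a topology from an operation which is \emph{admissible}. This means that whenever $s\in(\im D)^c$, extension and contraction along the \emph{forcing algebra} $R[T]/(DT-s)$ never leads outside the closure.

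Admissibility is an infinite sequence of conditions. Multiply the equations by all monomials of degree less than $d$, and treat the monomials in $T$ as new unknowns. This gives a finite linear system. For $d=2$ it is
\[
DT=s,\qquad DZ=s\,T^{t},\qquad Z=Z^{t}.
\]
We call $c$ \emph{admissible in degree $d$} if Brenner's condition holds for this truncation of the forcing algebra. In degree one this says only that $c$ respects module homomorphisms and is independent of the presentation. Degree $d$ adds one further containment for each given one: the truncated system must again be solvable up to closure.

The purpose of this paper is to find out which degree is really needed. We show first that if $d\geq2$ and all primes larger than $d$ are units in $R$, then \emph{an operation is induced by a Grothendieck topology if and only if it is admissible in degree $d$} (Theorem \ref{criterion}). Here $R$ is an arbitrary commutative ring, and persistence yields site morphisms as in \cite{Br}.

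We then determine the least sufficient degree $\delta(R)$ for every noetherian ring (Theorem \ref{main}). It is the supremum, over the maximal ideals $\m$, of
\[
\delta_\m=
\begin{cases}
1 & \text{if $R_\m$ has embedding dimension at most one},\\
2 & \text{if $R_\m$ is nodal},\\
\max(2,\operatorname{char}R/\m) & \text{otherwise}.
\end{cases}
\]
A local ring is called \emph{nodal} if it has embedding dimension two and satisfies a nondegenerate quadratic relation modulo $\m^3$. So in characteristic $p$ the node needs degree two, while the cusp and the plane need degree $p$. Over $\mathbb Z[X]$ no finite degree is enough. For odd $p$, the local rings which need degree $p$ are exactly those which map onto one of the two kinds of minimal wild rings of Klingler and Levy \cite{KL1}.

The closest earlier work, apart from \cite{Br}, concerns Dietz's axioms for closure operations which produce big Cohen-Macaulay modules \cite{D}. In order to produce algebras, R.G. \cite{RG} added an \emph{Algebra Axiom} about second symmetric powers. For Dietz closures it is admissibility in degree two, and the idea of testing with a single symmetric power is hers. In the proof of \cite[Theorem 3.3]{RG} the axiom is taken to control the higher powers as well. Iterating it gives $\Sym^2\Sym^2$, however, of which $\Sym^4$ is only a quotient. Our results justify this step in residue characteristic $0$ and $2$, and show that it fails in every odd characteristic (Corollary \ref{dietz}).

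The paper is organized as follows. Part 1 introduces forcing modules and admissibility in a given degree. Part 2 proves the criterion by a transfer argument and reduces the computation of $\delta(R)$ to local rings. In Part 3 we construct one operation which needs degree $p$, and we transport it to other rings along the charts of $\operatorname{Proj}\Sym(I)$. Part 4 treats nodal rings by means of pure-injective modules and the classification into strings and bands. Part 5 contains the formula for $\delta(R)$ and the application to Dietz closures.

We work throughout with operations on all finitely presented modules. This is essential: for an operation given only on ideals, not even all degrees together are enough (Example \ref{ideals}). We do not determine the optimal degree for non-noetherian rings.

\section{Forcing modules and admissibility}

\subsection{Forcing modules}

Rings are commutative. So are algebras, unless they are called associative, in which case they have a unit and the base ring acts centrally.

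A \emph{pointed module} is an $R$-module with a distinguished element, always denoted by $e$. We write $F\preceq G$ if there is a linear map $F\to G$ with $e\mapsto e$. Direct sums, tensor products, symmetric powers and algebras are pointed by $(e,e)$, $e\otimes e$, $e^n$ and $1$. Note that $F\preceq F\otimes G$ and $\Sym^nF\preceq\Sym^{n+1}F$. For $N\subseteq M$, $s\in M$ and a pointed module $G$ we write
\[
s\in NG\quad\text{if}\quad s\otimes e\in\im(N\otimes G\to M\otimes G).
\]

\begin{definition}
Let $N\subseteq M$ be modules, let $D=(r_{ij}):R^\nu\to R^\mu$ be a presentation of $M/N$, and let $(s_i)\in R^\mu$ represent the class of $s\in M$. The \emph{forcing module} of these data is the pointed module $F$ with generators $e,T_1,\dots,T_\nu$ and relations
\[
\sum_j r_{ij}T_j=s_ie,\qquad i=1,\dots,\mu .
\]
The \emph{forcing algebra} is $B=\Sym(F)/(e-1)=\varinjlim_n\Sym^nF$.
\end{definition}

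Every finitely presented pointed module is a forcing module, as one sees by including $e$ among its generators. The following duality is well known, see \cite[Section 1.3]{P}.

\begin{lemma}\label{dual}
Let $F$ be a forcing module for $(M,N,s)$. Then the following hold.
\begin{enumerate}
\item For a pointed module $G$ we have $s\in NG$ if and only if $F\preceq G$. If $G$ is an algebra, this means that there is an algebra homomorphism $B\to G$.
\item For $U\subseteq V$ and $v\in V$ we have $v\in UF$ if and only if some linear map $M/N\to V/U$ sends $\bar s$ to $\bar v$.
\end{enumerate}
\end{lemma}

\begin{proof}
All conditions in (i) say that the equations $\sum_jr_{ij}g_j=s_ie$ have a solution in $G$. Both conditions in (ii) say that there are $v_i\in V/U$ with $\sum_is_iv_i=\bar v$ and $\sum_ir_{ij}v_i=0$ for all $j$.
\end{proof}

In particular, two forcing modules for the same data satisfy $F\preceq F'\preceq F$, so the choice of a presentation will not matter.

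\subsection{Admissibility in a given degree}

\begin{definition}
An \emph{operation} $c$ over $R$ assigns to every finitely generated submodule $N$ of a finitely presented module $M$ a submodule $N^c$ with $N\subseteq N^c\subseteq M$. Over a noetherian ring it is a \emph{closure operation} if $(N^c)^c=N^c$.

A pointed module $G$ is \emph{$c$-pure} if $v\in UG$ implies $v\in U^c$ for all such pairs $U\subseteq V$. We denote by $\cP_c$ the class of finitely presented $c$-pure pointed modules.

A forcing module or algebra for $(M,N,s)$ is \emph{admissible} if $s\in N^c$. The operation is \emph{admissible in degree $d$} if $\Sym^dF$ is $c$-pure for every admissible forcing module $F$. It is \emph{admissible} if every admissible forcing algebra is $c$-pure.
\end{definition}

The last condition is that of \cite[Definition 2.2.5(ii)]{Br}. If $G'\preceq G$ and $G$ is $c$-pure, then so is $G'$. Hence admissibility in degree $d$ implies it in all lower degrees, and $c$ is admissible if and only if it is admissible in every degree. By Lemma \ref{dual}(ii), admissibility in degree one means module persistence together with independence of the presentation.

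\begin{lemma}\label{degreeone}
Let $c$ be admissible in degree one. Then the following hold.
\begin{enumerate}
\item A forcing module is admissible if and only if it lies in $\cP_c$. Hence $c$ is admissible in degree $d$ if and only if $\cP_c$ is stable under $\Sym^d$.
\item The tensor product of two admissible forcing algebras is an admissible forcing algebra. For $F,F'\in\cP_c$ there is $F''\in\cP_c$ with $F,F'\preceq F''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). One direction is the hypothesis, and the other follows from $s\in NF$.

(ii). Let $F,F'$ belong to $s\in N^c$ and $s'\in N'^c$. Then $(s,0)\in(N\oplus N')F$ and $(0,s')\in(N\oplus N')F'$. So both elements, and hence their sum, lie in $(N\oplus N')^c$. The forcing algebra for $(s,s')$ is the tensor product of the given ones, and we let $F''$ be its forcing module.
\end{proof}

\begin{example}\label{cG}
A pointed module $G$ defines the operation $c_G$ by $N^{c_G}=\{s\in M: s\in NG\}$. By Lemma \ref{dual}(i) its admissible forcing modules are those with $F\preceq G$. Since $G$ is $c_G$-pure, $c_G$ is admissible in degree one.
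\end{example}

\subsection{The topology of an admissible operation}

Consider a site with final object $X$ and a presheaf $\mathcal O$ of $R$-algebras on it. In the \emph{induced operation}, $s\in N^c$ if there is a covering $X_i\to X$ with $s\in N\mathcal O(X_i)$ for all $i$. For an affine topology on $\Spec R$ this is the operation given by sheafification \cite[Lemma 2.4.4]{Br}. Such a topology is \emph{single-handed} if it is of finite type and each covering consists of one morphism.

The next proposition is essentially \cite[Theorems 2.4.8 and 2.6.1]{Br}. We include a proof because our choice of covers is different.

\begin{proposition}\label{topology}
Let $c$ be an operation over $R$. Then the following are equivalent.
\begin{enumerate}
\item $c$ is admissible.
\item $c$ is induced by an affine single-handed Grothendieck topology on $\Spec R$.
\item $c=c_A$ for an $R$-algebra $A$.
\item $c$ is induced by some Grothendieck topology.
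\end{enumerate}
If admissible operations are given on a category of rings and are persistent along its homomorphisms, then the topologies in {\rm(ii)} can be chosen so that these homomorphisms give site morphisms.
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii). In the category of finitely presented $R$-algebras, let the covers be the maps isomorphic to $S\to S\otimes_RB$, where $B$ is an admissible forcing algebra over $R$. They include the isomorphisms and are stable under base change. They are stable under composition by Lemma \ref{degreeone}(ii). An element $s$ lies in the induced closure of $N$ if and only if $s\in NB$ for some such $B$, that is, if and only if $s\in N^c$. If $R\to R'$ is persistent, then $B\otimes_RR'$ is admissible over $R'$. So base change preserves covers, which gives the last assertion.

(i) $\Rightarrow$ (iii). Let $A$ be the tensor product of all admissible forcing algebras. It is a filtered colimit of admissible forcing algebras, hence $c$-pure, and so $c=c_A$.

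Both (ii) and (iii) imply (iv), the latter by using a site with one object.

(iv) $\Rightarrow$ (i). An admissible forcing algebra $B$ maps to all the algebras $\mathcal O(X_i)$ of some covering. So $v\in UB$ implies $v\in U^c$.
\end{proof}

\begin{remark}
In \cite{Br} the covers are towers of forcing algebras, and the proof uses that $c$-pure homomorphisms compose. With purity as in \cite[Definition 2.2.3]{Br} this can fail. For contraction along the first Frobenius, both maps $\mathbb F_p[x]/(x^{p^2})\to\mathbb F_p[x]/(x^p)\to\mathbb F_p$ are $c$-pure, but their composite is not. The covers used above avoid this difficulty.
\end{remark}

\section{A criterion of finite degree}

\subsection{Tensor products and transfer}

We call a nonempty class $\cP$ of finitely presented pointed modules \emph{multiplicative} if it is closed under tensor products and contains with $G$ every finitely presented $H\preceq G$. For a finitely presented pointed module $H$ we then set
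\[
\mathfrak a(H)=\{r\in R:\ \text{there are $G\in\cP$ and a linear map $H\to G$ with $e\mapsto re$}\}.
\]
This is an ideal, because $G,G'\preceq G\otimes G'$. It is the unit ideal if and only if $H\in\cP$.

\begin{lemma}\label{transfer}
Let $c$ be admissible in degree $d\geq2$. Then $\cP_c$ is multiplicative. For $F\in\cP_c$ and $n\geq1$, the ideal $\mathfrak a(\Sym^nF)$ contains a positive integer which has no prime factor $\leq d$.
\end{lemma}

\begin{proof}
With the notation of Lemma \ref{degreeone}(ii) we have $F\otimes F'\preceq\Sym^2F''\in\cP_c$. So $\cP_c$ is multiplicative.

For a subgroup $\Gamma$ of the symmetric group $\mathfrak S_n$ let $F_\Gamma$ denote the pointed module of $\Gamma$-coinvariants of $F^{\otimes n}$. The transfer
\[
\Sym^nF=F_{\mathfrak S_n}\longrightarrow F_\Gamma,\qquad [w]\longmapsto\sum_{\Gamma g\in\Gamma\backslash\mathfrak S_n}[gw],
\]
sends $e$ to $[\mathfrak S_n:\Gamma]\,e$. So the index of $\Gamma$ lies in $\mathfrak a(\Sym^nF)$ whenever $F_\Gamma\in\cP_c$. The trivial group gives $n!\in\mathfrak a(\Sym^nF)$.

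Let $p\leq d$ be prime. Set $W_0=1$ and $W_i=W_{i-1}\wr\mathfrak S_p\subseteq\mathfrak S_{p^i}$. Then $F_{W_i}=\Sym^p(F_{W_{i-1}})$, which lies in $\cP_c$ by induction. Write $n=\sum n_ip^i$ in base $p$ and put $\Gamma=\prod_iW_i^{n_i}\subseteq\mathfrak S_n$. Then $F_\Gamma=\bigotimes_i(F_{W_i})^{\otimes n_i}\in\cP_c$. The group $\Gamma$ contains a Sylow $p$-subgroup of $\mathfrak S_n$, so its index is prime to $p$. The greatest common divisor of $n!$ and these indices is the required integer.
\end{proof}

\begin{theorem}\label{criterion}
Let $R$ be a commutative ring, and let $d\geq2$ be such that every prime number larger than $d$ is a unit in $R$. Let $c$ be an operation over $R$. Then the following are equivalent.
\begin{enumerate}
\item $c$ is admissible in degree $d$.
\item $c$ is induced by a Grothendieck topology.
\item $c$ is induced by an affine single-handed Grothendieck topology on $\Spec R$.
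\item $c$ is extension and contraction along an $R$-algebra.
\end{enumerate}
For a persistent family of such operations, the topologies in {\rm(iii)} can be chosen so that the ring homomorphisms give site morphisms.
\end{theorem}

\begin{proof}
If (i) holds, then the integers provided by Lemma \ref{transfer} are units. So $\cP_c$ is stable under all $\Sym^n$, and $c$ is admissible. The rest is Proposition \ref{topology}.
\end{proof}

\subsection{Reduction to local rings}

\begin{definition}
For a noetherian ring $R\neq0$, let $\delta(R)$ be the least $d\geq1$ such that every closure operation over $R$ which is admissible in degree $d$ is induced by a Grothendieck topology. We set $\delta(R)=\infty$ if there is no such $d$.
\end{definition}

\begin{proposition}\label{deltaone}
We have $\delta(R)=1$ if and only if $R_\m$ has embedding dimension at most one for every maximal ideal $\m$.
\end{proposition}

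\begin{proof}
Assume the condition on the local rings. Let $c$ be a closure operation which is admissible in degree one, and let $F\in\cP_c$ have forcing algebra $B$. Given $U\subseteq V$, put $W=V/U^c$. The map $W\to W\otimes F$ is injective, since $U^c$ is closed. It is enough to show that $W\to W\otimes B$ is injective, and this can be checked on the cyclic summands $R'$ into which $W_\m$ decomposes over the principal ideal ring $R_\m$.

Each $R'$ is a discrete valuation ring or an artinian principal ideal ring, so its total quotient ring $K$ is self-injective. The injection $K\to K\otimes F$ therefore splits. Hence $F\preceq K$, and $B$ maps to $K$. The inclusion $R'\subseteq K$ thus factors through $R'\otimes B$, as required.

Conversely, suppose that some $R_\m$ has embedding dimension at least two. Choose a quotient $\bar R$ of $R/\m^2$ whose maximal ideal has as a basis the images of two elements $x,y\in R$, and let
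\[
L=(\bar Rg_1\oplus\bar Rg_2)/(yg_1,\ xg_2,\ xg_1-yg_2),\qquad F=(L\oplus L,(g_1,g_2)).
\]
For $c=c_F$, the containment $s\in N^c$ means that $s\otimes L\subseteq\im(N\otimes L)$. So $c$ is idempotent, it is admissible in degree one, and $F\in\cP_c$. Since $xg_1\neq0$, we have $x\notin0^c$ in $R$. But $x$ annihilates $L\otimes L$, because $xg_2=0$ and $xg_1\otimes g_1=g_2\otimes yg_1=0$. So $F\otimes F$ is not $c$-pure, and $c$ is not admissible by Lemma \ref{transfer}.
\end{proof}

\begin{definition}
A ring is \emph{symmetrizable} if for every finitely presented pointed module $F$ and every $n$ there is an $m$ with $\Sym^nF\preceq F^{\otimes m}$.
\end{definition}

\begin{proposition}\label{local}
Let $R$ be noetherian and $d\geq2$. Then $\delta(R)\leq d$ if and only if $R_\m$ is symmetrizable for every maximal ideal $\m$ of residue characteristic larger than $d$.
\end{proposition}

\begin{proof}
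Suppose that these local rings are symmetrizable. Let $c$ be admissible in degree $d$, and let $F\in\cP_c$. By Lemma \ref{transfer}, a maximal ideal $\m\supseteq\mathfrak a(\Sym^nF)$ has residue characteristic larger than $d$. Then $\Sym^nF_\m\preceq F_\m^{\otimes m}$ for some $m$. Clearing denominators gives an element of $\mathfrak a(\Sym^nF)$ outside $\m$, a contradiction. So $\Sym^nF\in\cP_c$, and $c$ is admissible.

Conversely, let $\delta(R)\leq d<\operatorname{char}R/\m$. Every finitely generated pointed $R_\m$-module has the form $F_\m$ for a finitely generated pointed $R$-module $F$. Let $c=c_G$ for $G=\varinjlim_mF_\m^{\otimes m}$, with transition maps $w\mapsto w\otimes e$. This operation is idempotent. Indeed, if $v\in(U^c)^c$, then for large $m$ we have $v\in U^cF_\m^{\otimes m}$ and $u\in UF_\m^{\otimes m}$ for all $u\in U^c$, whence $v\in UF_\m^{\otimes2m}$.

The class $\cP_c$ consists of the $H$ with $H\preceq F_\m^{\otimes m}$ for some $m$. Since $d!$ is a unit in $R_\m$, averaging gives $\Sym^dH\preceq H_\m^{\otimes d}\preceq F_\m^{\otimes dm}$. So $c$ is admissible in degree $d$, hence admissible. Thus $\Sym^nF\in\cP_c$ for all $n$, which is the assertion.
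\end{proof}

\section{Rings which need degree $p$}

\subsection{An endomorphism ring}\label{endo}

Let $k$ be a field of odd characteristic $p$, and let $P=k[x_0,\dots,x_p]$ have irrelevant ideal $\m$. Set
\[
M=P^{p+1}/P\cdot(x_0,\dots,x_p),\qquad \Lambda=\End_P(M).
\]
The sheaf $\widetilde M$ is a vector bundle of rank $p$ on $\mathbb P^p$. We denote Veronese subrings by $P^{(r)}$ and $\Lambda^{(r)}$.

\begin{lemma}\label{lambda}
The following hold.
\begin{enumerate}
\item $\Lambda^{(2)}$ is a maximal Cohen-Macaulay $P^{(2)}$-module.
\item For $r=1,2$, every $P^{(r)}$-linear form $\gamma:\Lambda^{(r)}\to P^{(r)}$ has $\gamma(1)\in\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The resolution $0\to P(-1)\to P^{p+1}\to M\to0$ shows that $H^i_\m(M)=0$ for $i<p$. It also identifies $H^p_\m(M)$ with the socle of $H^{p+1}_\m(P(-1))$, which lies in degree $-p$. Applying $\operatorname{Hom}(-,M)$ gives exact sequences
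\[
0\to\Lambda\to M^{p+1}\to Z\to0,\qquad 0\to Z\to M(1)\to(M/\m M)(1)\to0 .
\]
For $i<p$, the only nonzero module $H^i_\m(Z)$ is therefore $H^1_\m(Z)$, in degree $-1$. Hence $H^i_\m(\Lambda)=0$ for $i\leq1$, and for $i\leq p$ it is concentrated in the odd degrees $-1$ and $-p$. Taking even parts gives (i).

If (ii) fails, we may assume that $\gamma$ is homogeneous of degree zero with $\gamma(1)=1$. It defines a linear form on the sheaf $\widetilde\Lambda=\mathcal End(\widetilde M)$. The trace pairing on this sheaf is perfect, so the form is $\operatorname{tr}(b\,\cdot)$ for some $b\in H^0(\mathbb P^p,\widetilde\Lambda)=\Lambda_0$. An element of $\Lambda_0$ is a constant matrix with eigenvector $(x_0,\dots,x_p)$, hence a scalar. Thus $1=\operatorname{tr}(b)=pb=0$, a contradiction.
\end{proof}

\begin{proposition}\label{example}
Let $(R,A)$ be either $(P,\Lambda)$ or the completion of $(P^{(2)},\Lambda^{(2)})$ at the irrelevant ideal. Then the closure operation $c_A$ is admissible in degree $p-1$. It is not contained in tight closure, and it is not admissible. In particular, $P$ is not symmetrizable.
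\end{proposition}

\begin{proof}
Since $A$ is an associative algebra, $c_A$ is idempotent and $A^{\otimes m}\preceq A$. If $F\preceq A$, then averaging gives $\Sym^{p-1}F\preceq F^{\otimes(p-1)}\preceq A$.

Write $A$ as a forcing module for a matrix $D=(r_{ij})$ and a vector $s$. Then $s\in(\im D)^{c_A}$. By Lemma \ref{lambda}(ii) and flat base change we have $A\not\preceq R$, so $s\notin\im D$. The ring $R$ is a direct summand of a regular domain, so all submodules of finitely generated $R$-modules are tightly closed \cite[Sections 4 and 8]{HH}. Hence $s\notin(\im D)^*$.

Suppose that $\Sym^qA\preceq A$ for all powers $q$ of $p$. We argue as in Hochster's comparison of solid and tight closure \cite{Ho}. Since $A$ is finitely generated and torsion-free, there is a linear form $\gamma:A\to R$ with $\gamma(1)=z\neq0$. In $\Sym^qA$ we have $\sum_jr_{ij}^qT_j^q=s_i^qe^q$. Mapping to $A$ and applying $\gamma$ gives $z(s_i^q)\in\im(r_{ij}^q)$ for all $q$. So $s\in(\im D)^*$, a contradiction. Thus $\Sym^qA\not\preceq A$ for some $q$, which proves the remaining assertions.
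\end{proof}

\subsection{Permanence properties}

\begin{lemma}\label{permanence}
Symmetrizability passes to quotients and to localizations, and it descends along faithfully flat homomorphisms.
\end{lemma}

\begin{proof}
A finitely presented pointed module over a quotient or a localization of $R$ is the base change of one over $R$. This gives the first two claims. By Lemma \ref{dual}(i), a relation $\Sym^nF\preceq F^{\otimes m}$ is the vanishing of an element in a tensor product, and this descends.
\end{proof}

The ring $S$ in the next lemma is an affine chart of $\operatorname{Proj}\Sym(I)$.

\begin{lemma}\label{chart}
Let $R$ be symmetrizable and let $I=(y,x_1,\dots,x_r)\subseteq R$. Then
\[
S=R[X_1,\dots,X_r]\Big/\Big(b+\sum_l a_lX_l:\ b,a_l\in R,\ by+\sum_l a_lx_l=0\Big)
\]
is symmetrizable.
\end{lemma}

\begin{proof}
Put $C=R[X_1,\dots,X_r]$ and $\xi_l=x_l-yX_l$. The Koszul relations show that $\xi_l=0$ in $S$. By the definition of $S$ there is an $R$-linear map $I\to S$ with $y\mapsto1$ and $x_l\mapsto X_l$. For a free $C$-module $E$ it induces a map
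\[
\theta:IE=I\otimes_RE\longrightarrow S\otimes_CE,\qquad \theta(yv)=1\otimes v,\quad\theta(\xi_lv)=0 .
\]

Let $F$ be a pointed $S$-module with generators $t_1=e,t_2,\dots,t_\nu$ and finitely many relations. Lift these to vectors $\rho_j\in C^\nu$, of degree at most $h$ in the $X_l$. Define a $C$-module and a finitely presented $R$-module, both pointed by $t_1$, by
\[
F'=C^\nu/(y\rho_j,\ \xi_lC^\nu),\qquad F''=C^\nu_{\leq h}/(y\rho_j,\ \xi_lC^\nu_{\leq h-1}).
\]
Given $n$, choose $m$ with $\Sym_R^nF''\preceq F''^{\otimes_Rm}$. We obtain a symmetric $R$-multilinear map $\mu:(F'')^n\to F'^{\otimes_Cm}$ with $\mu(e,\dots,e)=e$. Let $\pi:F'^{\otimes_Cm}\to F^{\otimes_Sm}$ be the natural map.

We claim that $\pi$ vanishes on the elements annihilated by $y$. Let $E=(C^\nu)^{\otimes_Cm}$, and let $K\subseteq E$ be generated by the tensors having some $\rho_j$ as a factor. Then $F'^{\otimes_Cm}=E/(yK+\sum_l\xi_lE)$. If $yv\in yK+\sum_l\xi_lE$, then applying $\theta$ shows that $1\otimes v$ lies in the image of $K$. This proves the claim.

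Set $\bar\mu=\pi\mu$. For $v\in C^\nu_{\leq h-1}$ and arbitrary further arguments, $y$ annihilates both $\mu(X_lv,\dots)-X_l\mu(v,\dots)$ and $\mu(\rho_j,\dots)$. By the claim,
\[
\bar\mu(X_lv,\dots)=X_l\bar\mu(v,\dots),\qquad\bar\mu(\rho_j,\dots)=0 .
\]
Hence the symmetric $S$-multilinear map on $S^\nu$ with values $\bar\mu(t_{i_1},\dots,t_{i_n})$ on the basis vanishes as soon as one argument is a relation of $F$. It gives $\Sym^n_SF\preceq F^{\otimes_Sm}$.
\end{proof}

\begin{definition}
A noetherian local ring $(R,\m)$ is \emph{nodal} if it has embedding dimension two and the kernel of $\Sym^2(\m/\m^2)\to\m^2/\m^3$ contains a quadratic form with nonzero discriminant.
\end{definition}

\begin{proposition}\label{wild}
Let $(R,\m,k)$ be a noetherian local ring of odd residue characteristic $p$ and embedding dimension at least two. If $R$ is not nodal, then it is not symmetrizable.
\end{proposition}

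\begin{proof}
We show first that in a symmetrizable noetherian local ring with residue field $k$, every ideal is generated by two elements. If $y,x_1,\dots,x_r$ generate an ideal minimally, then all their syzygies have entries in the maximal ideal. So the ring $S$ of Lemma \ref{chart} maps onto $k[X_1,\dots,X_r]$. If $r\geq2$, it follows that $k[X_1,X_2]_{(X_1,X_2)}$ is symmetrizable. The same argument for the ideal $(X_1,X_2)^{p+1}$ then shows that the polynomial ring in $p+1$ variables is symmetrizable. This contradicts Proposition \ref{example}.

We may therefore assume that the embedding dimension is two. By Cohen's structure theorem, $R/\m^3$ is a quotient of a two-dimensional regular local ring $(Q,\n)$. Since $p$ is odd, a linear space of binary quadratic forms with vanishing discriminant is contained in the span of the square of a linear form. So $R$ maps onto $Q/((x^2)+\n^3)$ for suitable generators $x,y$ of $\n$.

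Put $z=x/y$ and $Q_1=Q[z]_{(y,z)}$. This is a regular local ring with parameters $y,z$ and residue field $k$. If $J\subseteq\n^2$ and $Q/J$ is symmetrizable, then so is $Q_1/y^{-1}JQ_1$. Indeed, it is a localization of a quotient of the ring $S$ attached to $(y,x)$, because $b+az=(by+ax)/y$.

For $J=(x^2)+\n^3$ the new ideal is $(yz^2,y^2)$. Repeat the construction with $w=y/z$, now dividing by $z$. This gives a two-dimensional regular local ring with parameters $z,w$, modulo $(z^2w,zw^2)$. Here the square of the maximal ideal needs three generators. By the first paragraph, $R$ cannot be symmetrizable.
\end{proof}

\section{Nodal rings}

\subsection{Local associative algebras}

We use the following two facts from the theory of purity; see \cite[Sections 3 and 4]{Z} or \cite[Section 4.3]{P}.

(a) Let $E$ be a pure-injective pointed module and let $X$ be a pointed module. If every finitely presented $H\preceq X$ satisfies $H\preceq E$, then $X\preceq E$. This is algebraic compactness.

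(b) Let $\cP$ be a nonempty class of finitely presented pointed modules which is directed and downward closed for $\preceq$ and does not contain the zero module. Suppose that $F_1\oplus F_2\in\cP$ implies $F_1\in\cP$ or $F_2\in\cP$. Then there is a pure-injective pointed module $E$ with local endomorphism ring such that $\cP$ consists of the finitely presented $H\preceq E$. In the language of the references, $\cP$ is a pp-type, it is irreducible by Ziegler's criterion, and $E$ is its hull.

The module $E$ in the next proof is an analogue of the weak rings of Balmer, Krause and Stevenson \cite{BKS}.

\begin{lemma}\label{localalgebra}
Let $F,G$ be finitely presented pointed modules with $G\not\preceq F^{\otimes m}$ for all $m$. Then there is a local associative $R$-algebra $(A,\n)$ such that $A/\n$ is commutative, $F\preceq A$ and $G\not\preceq A$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a multiplicative class $\cP$ which is maximal among those containing $F$ but not $G$. Let $F_1,F_2\notin\cP$. By maximality there are $H\in\cP$ and $m$ such that $G\preceq H\otimes F_i^{\otimes m}$ for $i=1,2$. In the expansion of $H\otimes(F_1\oplus F_2)^{\otimes2m}$ as a direct sum, every summand has at least $m$ factors $F_1$ or at least $m$ factors $F_2$. So $G$ has a pointed map to every summand, and hence to the sum. It follows that $F_1\oplus F_2\notin\cP$.

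Let $E$ be given by (b), and let $A=\End_R(E)$, with maximal ideal $\n$. We have $e\neq0$ in $E$, since $G\not\preceq E$. Thus two endomorphisms which agree on $e$ are congruent modulo $\n$.

The pointed module $E\otimes E$ is a filtered colimit of members of $\cP$. So by (a) there is a bilinear map $\mu:E\times E\to E$ with $\mu(e,e)=e$. The maps $\mu(-,e)$ and $\mu(e,-)$ are congruent to the identity, so they are automorphisms, and they fix $e$. After precomposing with their inverses we have $\mu(a,e)=a=\mu(e,a)$ for all $a$. Put $\lambda_a=\mu(a,-)$ and $\rho_b=\mu(-,b)$. The maps $a\mapsto\lambda_a$ and $\alpha\mapsto\alpha(e)$ give $E\preceq A\preceq E$. Hence $F\preceq A$ and $G\not\preceq A$.

Commutativity follows by the Eckmann-Hilton argument. For $\alpha,\beta\in A$ put $a=\alpha(e)$ and $b=\beta(e)$. Then $\alpha\equiv\lambda_a$ and $\beta\equiv\rho_b$, and $\lambda_a\rho_b(e)=\mu(a,b)=\rho_b\lambda_a(e)$. So $\alpha\beta\equiv\beta\alpha$.
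\end{proof}

\begin{lemma}\label{ordered}
Let $(A,\n)$ be a local associative $R$-algebra with $A/\n$ commutative, and let $\alpha_1,\dots,\alpha_r\in A$. Suppose that $C=R[X_1,\dots,X_r]/J$, where $J$ is generated by polynomials of the form $g(X_i)$ or $g(X_i)+h(X_{i+1})$ which vanish at $(\alpha_1,\dots,\alpha_r)$. Then
\[
\sigma(X_1^{n_1}\cdots X_r^{n_r})=\alpha_1^{n_1}\cdots\alpha_r^{n_r}
\]
defines an $R$-linear map $\sigma:C\to A$. If $\psi:F\to C$ is a linear map from a pointed module such that $\sigma\psi(e)$ is a unit, then $\Sym^nF\preceq A$ for all $n$.
\end{lemma}

\begin{proof}
The product of a monomial with $g(X_i)+h(X_{i+1})$ is sent to
\[
\alpha_1^{n_1}\cdots\alpha_i^{n_i}\big(g(\alpha_i)+h(\alpha_{i+1})\big)\alpha_{i+1}^{n_{i+1}}\cdots\alpha_r^{n_r}=0,
\]
and likewise for $g(X_i)$. So $\sigma$ is well defined. Modulo $\n$ it is a ring homomorphism. Hence the composite $\Sym^nF\to C\to A$ sends $e^n$ to a unit, and we multiply it on the left by the inverse of this unit.
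\end{proof}

\subsection{Strings and bands}

Let $Q$ be a complete regular local ring with regular system of parameters $x,y$, and let $R=Q/(xy)$. This ring is the fibre product of two discrete valuation rings over their common residue field. Its finitely generated modules are classified in \cite{NRSB}, \cite{L} and \cite{KL2}; see also \cite{CB} for $k[x,y]/(xy)$. We need only that each of them is a direct sum of modules of the following two kinds, called deleted cycles and block cycles in \cite{L}.

A \emph{string} has generators $t_1,\dots,t_r$, and each of its defining relations involves one generator or two consecutive ones.

A \emph{band} is given by $\ell$-periodic sequences of positive integers $a_i,b_i$ and by a monic polynomial $f=\sum_{j=0}^hf_jX^j\in R[X]$ with $h\geq1$ and $f_0$ a unit. With $L=\ell h$, it has generators $t_0,\dots,t_L$ and relations
\[
x^{a_i}t_i=y^{b_i}t_{i+1}\quad(0\leq i<L),\qquad\sum_jf_jt_{\ell j}=0 .
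\]
The recursion $\sum_jf_jt_{i+\ell j}=0$ defines $t_i$ for all $i\in\mathbb Z$, and the expressions $x^{a_i}t_i-y^{b_i}t_{i+1}$ satisfy the same recursion. Since $f_0$ and $f_h$ are units, any $L+1$ consecutive $t_i$ give a presentation of the same form.

\begin{theorem}\label{nodal}
Nodal local rings are symmetrizable.
\end{theorem}

\begin{proof}
We first reduce to $R=Q/(xy)$. The completion of a nodal ring is a quotient of $Q/(g)$, where $Q$ is complete regular of dimension two and the initial form of $g$ is a quadric with nonzero discriminant. After a finite \'etale local extension, this form is a product of two independent linear forms. The factorization lifts to $g=xy$ by successive approximation: if $g-xy=bx+ay$ with $a,b$ of order at least $n\geq2$, then $g-(x+a)(y+b)$ has order at least $2n$. So Lemma \ref{permanence} gives the reduction.

By Lemma \ref{localalgebra} it is now enough to prove the following. If $(A,\n)$ is a local associative algebra with $A/\n$ commutative, if $F$ is finitely generated, and if $\varphi:F\to A$ is linear with $\varphi(e)$ a unit, then $\Sym^nF\preceq A$.

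Decompose $F$ into strings and bands. Since $A$ is local, one of the components of $e$ is sent to a unit. Projecting onto that summand, we may assume that $F$ is a string or a band. For a string we apply Lemma \ref{ordered} to $C=\Sym F$ and $\alpha_i=\varphi(t_i)$.

So let $F$ be a band. Some $\varphi(t_i)$ is a unit. After shifting the indices and multiplying $\varphi$ on the left by a unit, we may assume that $\varphi(t_0)=1$. We call a sequence $(z_0,z_1,\dots)$ in a module a \emph{chain} if its consecutive terms satisfy $x^{a_i}z_i=y^{b_i}z_{i+1}$.

On sequences $(z_0,\dots,z_L)$ with $z_0=0$ consider the shift $(\Sigma z)_i=z_{i-\ell}$, where $z_i=0$ for $i<0$. It is nilpotent and preserves chains. Put $\Phi=\sum_jf_j\Sigma^{h-j}$. Since $f_h=1$, the operator $\Phi$ has an inverse which is a polynomial in $\Sigma$ over $R$. Thus $\Phi$ and $\Phi^{-1}$ preserve chains and commute with $R$-linear maps. Moreover,
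\[
(\Phi z)_L=\sum_jf_jz_{\ell j}.
\]

Put $u_i=\varphi(t_i)$ and $\tau=u_\ell$. Define $v=(v_0,\dots,v_L)$ by $v_{r+\ell j}=u_r\tau^j$ for $0\leq r<\ell$. Because $u_0=1$, this is a chain with $v_0=u_0$. Hence $w=\Phi(u-v)$ is a chain with $w_0=0$ and $w_L=-f(\tau)$.

Let $C$ be the commutative $R$-algebra with generators
\[
U_1,\dots,U_\ell,\ W_{L-1},\dots,W_1,
\]
taken in this order, and with the relations which say that
\[
(1,U_1,\dots,U_\ell)\quad\text{and}\quad W=(0,W_1,\dots,W_{L-1},-f(U_\ell))
\]
are chains. These relations have the form required in Lemma \ref{ordered}, and they are satisfied by the $u_i$ and $w_i$. We obtain $\sigma:C\to A$.

Put $U_0=1$ and $V_{r+\ell j}=U_rU_\ell^j$. Then $V$ is a chain, $\sigma(V)=v$ and $\sigma(W)=w$. The chain $Y=V+\Phi^{-1}W$ satisfies
\[
\sum_jf_jY_{\ell j}=f(U_\ell)+W_L=0,\qquad\sigma(Y)=v+\Phi^{-1}w=u .
\]
So $t_i\mapsto Y_i$ defines a linear map $\psi:F\to C$ with $\sigma\psi=\varphi$, and Lemma \ref{ordered} gives $\Sym^nF\preceq A$.
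\end{proof}

\section{The optimal degree and further examples}

\subsection{The optimal degree}

\begin{theorem}\label{main}
Let $R\neq0$ be a noetherian ring. Then $\delta(R)=\sup_\m\delta_\m$, where $\m$ runs through the maximal ideals and
\[
\delta_\m=
\begin{cases}
1 & \text{if $R_\m$ has embedding dimension at most one},\\
2 & \text{if $R_\m$ is nodal},\\
\max(2,\operatorname{char}R/\m) & \text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
We show that $\delta(R)\leq d$ if and only if $\delta_\m\leq d$ for all $\m$. For $d=1$ this is Proposition \ref{deltaone}.

Let $d\geq2$. In view of Proposition \ref{local}, we have to show that a noetherian local ring of residue characteristic $p>d$ is symmetrizable exactly when it is nodal or has embedding dimension at most one. In embedding dimension at most one it is symmetrizable by Propositions \ref{deltaone} and \ref{local}, and the nodal case is Theorem \ref{nodal}. Since $p$ is odd, the converse is Proposition \ref{wild}.
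\end{proof}

\begin{example}
We have $\delta(\mathbb Z)=1$ and $\delta(\mathbb Z[X])=\infty$. The rings $\mathbb Q[x,y]$, $\mathbb F_p[x,y]/(xy)$ and $\mathbb Z[X]/(X^p-1)$ have $\delta=2$. The rings $\mathbb F_p[x,y]$, $\mathbb F_p[x,y]/(x^2-y^3)$ and $\mathbb Z_p[[X]]$ have $\delta=p$.
\end{example}

\begin{remark}
Persistence along $R$-algebra homomorphisms does not lower the degree. The operations which give the lower bounds in Propositions \ref{deltaone} and \ref{local} have the form $c_G$. The operations $c_{G\otimes S}$ extend them to a persistent family on the finitely generated $R$-algebras $S$. By the same proofs, they are idempotent and admissible in the same degree.
\end{remark}

\subsection{Dietz closures and the Algebra Axiom}

Let $R$ be a complete local domain, and let $c$ be a Dietz closure, that is, an operation satisfying \cite[Axioms 1.1]{D}. Then $c$ is admissible in degree one by \cite[Lemma 1.2]{D}. Since $0^c=0$ in $R$, the map $R\to F$ is injective for $F\in\cP_c$. By \cite[Lemma 2.10]{D}, $\cP_c$ is the class of $c$-phantom extensions of $R$.

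The Algebra Axiom \cite[Axiom 3.1]{RG} demands that this class be stable under $\Sym^2$. So it is admissibility in degree two.

\begin{corollary}\label{dietz}
The following hold.
\begin{enumerate}
\item Let $R$ be a complete local domain of residue characteristic $0$ or $2$. A Dietz closure over $R$ satisfies the Algebra Axiom if and only if it is extension and contraction along a commutative algebra.
\item In every odd characteristic there are a complete local domain and a Dietz closure over it which satisfies the Algebra Axiom and is not contained in tight closure.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) is Theorem \ref{criterion} with $d=2$.

(ii). Take the completion $(R,A)$ of $(P^{(2)},\Lambda^{(2)})$ from Section \ref{endo}. By Lemma \ref{lambda}(i), $A$ is a maximal Cohen-Macaulay module. The containment $s\in N^{c_A}$ means that $s\otimes A\subseteq\im(N\otimes A)$, so $c_A$ is a Dietz closure by \cite[Theorem 4.2]{D}. Since $p-1\geq2$, Proposition \ref{example} gives the result.
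\end{proof}

Part (ii) contradicts the assertion in \cite{RG} that in positive characteristic every Dietz closure with the Algebra Axiom is contained in tight closure. By Theorem \ref{criterion}, the axiom does control all symmetric powers in residue characteristic $p>0$ once $\Sym^2$ is replaced by $\Sym^p$.

\subsection{Operations on ideals}

\begin{example}\label{ideals}
We give a closure operation on ideals which is not induced by any Grothendieck topology, although all its admissible forcing algebras are $c$-pure with respect to ideals. Let $k$ be a field and
\[
R=k[u,g,a,b]/\big((u,g)^2+(a,b)^2+(bu)\big).
\]
The maximal ideal satisfies $\m^3=0$, and the socle is $\m^2=(au,ag,bg)$, with $au\neq0$. Set $0^c=0$, and for $J\neq0$ set
\[
J^c=
\begin{cases}
J+\m^2+(u)&\text{if } g\in J+\m^2,\\
J+\m^2&\text{otherwise}.
\end{cases}
\]
This operation is order preserving and idempotent. We have $u\in(g)^c$ and $ag\in(bg)^c$. If $c$ came from a topology, then on the members of some covering we could solve both $u=Tg$ and $ag=T'bg$. Then $au=Tag=TT'bg=T'bu=0$ on this covering, contrary to $0^c=0$.

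To prove purity we use the following fact, which follows by comparing coefficients from the top degree downwards:
\[
\text{if $\Ann(r)\subseteq\Ann(r')$ in a ring $S$, then $S\to S[T]/(r'-rT)$ is injective.}\tag{$*$}
\]
Let $B=R[T]/(u-gT)$. By $(*)$, the map $R\to B$ is injective. For $J\neq0$, the ideal $J^c$ is the contraction of $(J+\m^2)B$. This is clear if $g\in J+\m^2$, and otherwise it follows from $(*)$ for $R/(J+\m^2)$.

Now let $B'$ be a forcing algebra for $s\in J^c$. The case $J=0$ is trivial. For $J\neq0$ the algebra $B'$ maps to $B/\m^2B$, so the contraction of $IB'$ lies in $I^c$ for every ideal $I\neq0$. It remains to show that $R\to B'$ is injective.

If $g\in J+\m^2$, then $ag,bg\in J$ and $au=Tag\in JB$. So $J^c\subseteq JB$, and $B'$ maps to $B$. Otherwise $s\equiv w$ modulo $J$ for some $w\in\m^2$. Choose $0\neq w'\in J\cap\m^2$. Then $B'$ maps to $R[T]/(w-w'T)$, into which $R$ injects by $(*)$.
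\end{example}

\end{document}
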